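# Infinite unramified towers with elementary abelian p-class groups

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix a prime $p$. The *mean exponent* of a nontrivial finite abelian $p$-group $A$ is
$$\mathbb M(A)=\frac{\log_p|A|}{\dim A/pA}.$$
It is at least $1$, with equality exactly when $A$ is elementary abelian. For a number field $K$, let $A(K)$ be its $p$-class group, $K^{ur}$ its maximal unramified pro-$p$ extension, and $G_K=\mathrm{Gal}(K^{ur}/K)$. For infinite $G=G_K$, Hajir and Maire [HM] define
$$\mathbb M_n(G)=\min_{[G:U]=p^n}\mathbb M(U^{ab}),\qquad \underline{\mathbb M}(G)=\liminf_n\mathbb M_n(G).$$

**Previous results.** The principal result of [HM], Theorem 0.1(3), gives infinitely many pairwise disjoint fields $K$ with $G_K$ infinite and $\underline{\mathbb M}(G_K)<\infty$. Their best bound is $\underline{\mathbb M}(G_K)\le 8.858$, for $p=2$. They ask in §6.2 whether asymptotically good towers can have $\underline{\mathbb M}$ arbitrarily close to $1$. I know of no later improvement for class groups.

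Towers with infinitely many split primes, constructed in [HMR1], give bounds through [HM, §4.1], but those concern ray class groups of large modulus. Ozaki's theorem [O] and its refinements [HMR2], [Ki] prescribe $G_K$ exactly, but only when it is finite.

**New results.** We reach the optimal value $1$, for every $p$ and at every finite level.

**Theorem A.** *Let $p$ be a prime and $Z$ a number field. There is a totally real field $K$ of $p$-power degree, linearly disjoint from $Z$ over $\mathbb Q$, and an infinite tower $K=K_0\subset K_1\subset\cdots$ of unramified cyclic extensions of degree $p$, such that*
$$A(K_n)\cong(\mathbb Z/p)^{\rho_n}\ \text{ for all } n,\qquad \rho_n\to\infty,\qquad \rho_n=O(n).$$
*In particular, infinitely many pairwise linearly disjoint fields $K$ satisfy $\mathbb M_n(G_K)=1$ for all $n$, and hence $\underline{\mathbb M}(G_K)=1$.*

This answers the question above. The $p$-class numbers in this tower grow polynomially in the degree, whereas in the towers of [HM] they grow exponentially.

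The fields $K_n$ need not be Galois over $K$, and they do not exhaust $K^{ur}$. Either property can be obtained with limit $1$.

**Theorem B.** *For the fields $K$ constructed in Theorem A, every open subgroup of $G_K$ has $\underline{\mathbb M}=1$. There is a tower $(L_n)$ with union $K^{ur}$ and $\mathbb M(A(L_n))\to1$.*

**Theorem C.** *For every $p$ there is a number field $K'$ and an infinite tower of unramified Galois $p$-extensions $K'_n/K'$ with $\mathbb M(A(K'_n))=1+O([K'_n:K']^{-1/2})$.*

All three results are unconditional. They concern specially constructed fields. The general upper bounds in parts (1) and (2) of [HM, Theorem 0.1] are not addressed.

**Method.** We construct a tame Galois group that is a central product of two infinite groups, each generated by inertia elements of order $p$. The product of an inertia element from each factor has order $p$ but is not an inertia element. Such products generate "unramified" open subgroups of arbitrarily large index, and the abelianizations of these subgroups are killed by $p$.

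Controlling $p$-extensions by using a large supply of units is Ozaki's idea [O], developed in [HMR2]. Section 7 also uses the cutting of towers from [HMR1] and the split-prime rank estimate from [HM].

## 1. Tools

Subgroups are closed and generation is topological. Cohomology has coefficients in $\mathbb F_p$. "Unramified" includes the infinite places.

A *character* of a number field $k$ is an element of $X(k)=H^1(k,\mathbb F_p)$, also viewed as an idele class character. A prime $w$ is *tame* if its norm is $1 \bmod p$. For a finite set $S$ of tame primes, $X_S(k)$ denotes the space of characters unramified outside $S$.

Put $C_w=\mathrm{Hom}((\mathcal O_k/w)^\times,\mathbb F_p)$, which is one-dimensional, and put
$$C_S=\bigoplus_{w\in S}C_w,\qquad W(k)=\mathrm{Hom}(\mathcal O_k^\times,\mathbb F_p).$$
Restricting a character to local units, or equivalently to inertia groups, gives its *ramification* in $C_S$. Let $\phi:C_S\to W(k)$ be restriction to global units. If $p\nmid h_k$, class field theory gives an exact sequence
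$$0\to X_S(k)\to C_S\xrightarrow{\ \phi\ }W(k).\tag{1}$$

Let $k[S]$ be the maximal pro-$p$ extension of $k$ that is unramified outside $S$ and has all ramification indices at most $p$. Put $G(k,S)=\mathrm{Gal}(k[S]/k)$. Then $H^1(G(k,S))=X_S(k)$. The decomposition groups are abelian, by the tame relation $\sigma\tau\sigma^{-1}=\tau^{Nw}$. If $p\nmid h_k$, the inertia groups generate $G(k,S)$.

We use the following facts.

**(F1)** Suppose $M\subset k[S]$ is finite Galois over $k$, and $S'\subset S$ is unramified in $M$. Then every character of $M$ unramified outside $S'$ factors through $\mathrm{Gal}(k[S]/M)$. Indeed, these characters cut out a Galois $p$-extension of $k$ with ramification indices at most $p$, because tame inertia is cyclic.

Likewise $k[S]$ has no nontrivial unramified $p$-extension. So an open subgroup of $G(k,S)$ that meets every inertia group trivially is the group $G_K$ of its fixed field $K$.

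**(F2)** We have $\dim X_S(k)\ge|S|-[k:\mathbb Q]$, and $G(k,S)$ has relation rank at most $\dim X_S(k)+[k:\mathbb Q]+|S|$. These follow from Shafarevich's bounds ([Ko, Ch. 11], [HM, §1.2]), after adding one relation $\tau_w^p$ for each $w\in S$.

**(F3)** Open subgroups $U$ of $G(k,S)$ have finite abelianization. For normal $U$ we have $\log|U^{ab}|\le c(k,S)\,[G(k,S):U]$ by [HM, §2.3].

**(F4)** (Golod–Shafarevich–Vinberg; see [E].) Let $\mathcal F$ be free pro-$p$ of rank $d$, with Zassenhaus filtration $\mathcal F_{(n)}$. Its quotient by relators $r_\nu\in\mathcal F_{(n_\nu)}$ is infinite if $1-dt+\sum t^{n_\nu}<0$ for some $t\in(0,1)$.

The next lemma is a standard form of the Gras–Munnier argument.

**Lemma 1.** *Let $\Sigma$ be a finite set of places of $k$.*

*(a) Let $\mathcal E$ be the group of $\Sigma$-units and $\lambda\in\mathrm{Hom}(\mathcal E,\mathbb F_p)$. For a positive density of tame primes $a$, some generator of $C_a$ restricts to $\lambda$. We then say that $a$ represents $\lambda$. If $\mathcal E=\mathcal O_k^\times$, we may also prescribe the Frobenius class of $a$ in any finite Galois extension having no nontrivial subextension unramified outside $p\infty$.*

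*(b) Let local characters $\epsilon_w$ be given for $w\in\Sigma$. For a positive density of tame primes $a$, there is a character with these local components that is unramified outside $\Sigma\cup\{a\}$.*

*Proof.* (a) By Kummer theory, $\mathrm{Gal}(k(\mu_p,\mathcal E^{1/p})/k(\mu_p))=\mathrm{Hom}(\mathcal E,\mu_p)$. Apply Chebotarev's theorem to the element corresponding to $\lambda$. When $\mathcal E=\mathcal O_k^\times$, this Kummer field is unramified outside $p\infty$, so it is linearly disjoint from the given extension.

(b) Enlarge $\Sigma$ to contain the infinite places and generators of the class group, putting $\epsilon_w=0$ at the new places. The idele class group is then
$$\Big(\prod_{w\in\Sigma}k_w^\times\times\prod_{w\notin\Sigma}\mathcal O_w^\times\Big)\Big/\mathcal E.$$
By (a), choose $c\in C_a$ agreeing with $\sum\epsilon_w$ on $\mathcal E$. Then $\sum\epsilon_w-c$ is the required character. ∎

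Every prime chosen by Lemma 1 will be *fresh*. This means that it has degree one over $\mathbb Q$ and lies over a new rational prime, unramified in $Z$ and in all number fields constructed so far. No nontrivial automorphism of its field fixes a fresh prime.

**Lemma 2.** *Let $g$ be an automorphism of $k$ of order prime to $p$. Suppose that $gS=S$ and that $g$ acts trivially on $X_S(k)$.*

*(a) Some lift $\tilde g$ of $g$ to $k[S]$, of the same order, centralizes $G(k,S)$.*

*(b) Let $S'$ be a finite set of tame primes disjoint from $S$. Put $G=G(k,S\cup S')$ and $B=\ker(G\to G(k,S))$. Let $\eta\in H^1(B)^G$, and let $c\in C_{S'}$ be its restriction to the inertia groups. Then some $\chi\in X_{S\cup S'\cup gS'}(k)$ has ramification $c-gc$ outside $S$.*

The element $c$ determines $\eta$, since $B$ is generated by the inertia groups above $S'$.

*Proof.* (a) A lift of the same order exists by Schur–Zassenhaus. It acts trivially on the Frattini quotient of $G(k,S)$. Since its order is prime to $p$, it acts trivially on $G(k,S)$ by Burnside's theorem.

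(b) Extend $\tilde g$ to $\overline{\mathbb Q}$. It acts on the exact sequence
$$H^1(k)\to H^1(k[S])^{G(k,S)}\to H^2(G(k,S)),$$
and it acts trivially on the last term by (a). Hence $\eta-\tilde g\eta$ is the restriction of some $\chi\in X(k)$. Inertia groups at places outside $S$ fix $k[S]$, so $\chi$ agrees with $\eta-\tilde g\eta$ on them. ∎

## 2. The base field

If $p$ is odd, put $\ell=2$ and $E_0=\mathbb Q(\sqrt2)$. If $p=2$, put $\ell=3$ and $E_0=\mathbb Q(\zeta_7)^+$. In both cases $E_0$ is totally real, cyclic of degree $\ell$, and of class number one. We may assume that $Z$ is Galois over $\mathbb Q$ and contains $E_0$.

Let $\Phi$ be cyclic of order $\ell$, and put
$$P=(Q_1\times Q_2)\rtimes\Phi,\qquad Q_i\cong\mathbb F_p[\Phi],\qquad H_i=Q_i\Phi .$$
Then $H_1\cap H_2=\Phi$. Choose a $Q_i$-conjugate $g_i$ of a generator of $\Phi$ with $g_i\notin\Phi$. Thus $g_i\in H_i$ has order $\ell$, and
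$$g_1\notin H_2,\qquad g_2\notin H_1 .$$

**Proposition 3.** *Let $m>31$ be a power of $p$. There are totally real fields $F\subset E=E_0F\subset\Omega$ with $[F:\mathbb Q]=m$ and $\mathrm{Gal}(\Omega/F)=P$, and a set $T$ of tame primes of $\Omega$ consisting of at least $m-31$ free $P$-orbits, such that $X_T(\Omega)=0$. In particular $p\nmid h_\Omega$.*

*Proof.* Choose a prime $q\equiv1\pmod{2m}$ that is inert in $E_0$ and unramified in $Z$. Let $F$ be the subfield of $\mathbb Q(\zeta_q)^+$ of degree $m$. The $p$-extension $E/E_0$ is ramified at only one place, so $p\nmid h_E$ by Iwasawa's theorem [W, Theorem 10.4].

Identify $\Phi$ with $\mathrm{Gal}(E/F)$. The unit theorem gives $(\mathcal O_E^\times\otimes\mathbb Q)\oplus\mathbb Q\cong\mathbb Q[\Phi]^m$. Since $p\ne\ell$, the module $W(E)$ contains $\mathbb F_p[\Phi]^{m-1}$. Choose primes $v_1,\dots,v_{m-1}$ representing a basis of this free module, and let $S_0$ be the union of their $\Phi$-orbits. By (1), $X_{S_0}(E)=0$.

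For $\psi_1,\psi_2\in X(E)$, consider
$$\Psi=(g\psi_i)_{g\in\Phi,\ i=1,2}:\ \mathrm{Gal}(\overline{\mathbb Q}/E)\to Q:=\mathbb F_p^{2\ell}.$$
Prescribing $\Psi$ on a decomposition group at $v_j$ amounts to prescribing $\psi_1,\psi_2$ locally on the orbit $\Phi v_j$. For each ordered pair $(e,e')$ of distinct standard basis vectors of $Q$, take a different $v_j$. Require $\Psi$ to send an inertia generator there to $e$ and a Frobenius lift to $e'$. This uses at most $30$ of the $v_j$. Require $\Psi$ to be locally trivial at the others.

Lemma 1(b) provides such $\psi_1,\psi_2$, with auxiliary primes $a_1,a_2$. Put $S_0'=S_0\cup\Phi a_1\cup\Phi a_2$ and $\Gamma=G(E,S_0')$. Since $X_{S_0}(E)=0$, we have $\dim X_{S_0'}(E)\le2\ell$. As $\Psi$ is onto, it identifies the Frattini quotient of $\Gamma$ with $Q$.

Let $\gamma_n$ denote the lower central series. The commutator gives a surjection $\Lambda^2Q\to\gamma_2\Gamma/(\gamma_2\Gamma)^p\gamma_3\Gamma$. It kills every $e\wedge e'$, because decomposition groups are abelian. Hence $\Gamma$ is abelian. It is generated by inertia elements of order $p$, so $\Gamma=Q$.

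Put $\Omega=E[S_0']$. It is Galois over $F$, and the dual of $Q$ is free over $\mathbb F_p[\Phi]$ on $\psi_1,\psi_2$. Therefore $\mathrm{Gal}(\Omega/F)\cong P$. Let $T$ consist of the primes above those orbits $\Phi v_j$ at which $\Psi$ is locally trivial. They form free $P$-orbits, and $X_T(\Omega)=0$ by (F1). ∎

Let $d$ be a large integer, and apply Proposition 3 with
$$10|P|d^2\le m<10p|P|d^2 .$$
Thus $[\Omega:\mathbb Q]=O(d^2)$. Implied constants in estimates in terms of $d$ depend only on $p$.

## 3. Two families of characters

Choose the following primes of $T$, all in different $P$-orbits:
$$w_{jr}\quad(1\le j,r\le d),\qquad z_{ijh}\quad(i=1,2;\ 1\le j\le d;\ 1\ne h\in H_i).$$
Call these orbits *used*. Put
$$Y_{1j}=\{w_{jr}:1\le r\le d\},\qquad Y_{2r}=\{g_1w_{jr}:1\le j\le d\}.$$
Fix a ramified local character $\epsilon_w$ at each $w\in Y_{1j}$ and at each $w=z_{ijh}$. For $w\in Y_{2r}$, let $\epsilon_w$ be the unramified character with value $1$ on Frobenius.

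**Proposition 4.** *There are fresh primes $a_{ij}$ and characters $\chi_{ij}$ of $\Omega$, for $i=1,2$ and $1\le j\le d$, with the following properties. Put*
$$S_{1j}=H_1(Y_{1j}\cup\{a_{1j}\}),\quad S_{2j}=H_2a_{2j},\quad S_i=\bigcup_jS_{ij},\quad S=S_1\cup S_2 .$$

*(i) The character $\chi_{ij}$ is the restriction of a character of $\Omega^{H_i}$ and is ramified exactly at $S_{ij}$. Its component is $\epsilon_w$ at $w\in Y_{ij}$, and is zero on $T\setminus H_iY_{ij}$.*

*(ii) The characters $g\chi_{ij}$, with $g\in P/H_i$, form a basis of $X_{PS}(\Omega)$.*

*(iii) We have $\chi_{ij}\cup\chi_{ir}=0$ in $H^2(G(\Omega,S_i))$ for $j\ne r$.*

*Proof.* Fix $i$, write $H=H_i$ and $\mathrm N=\sum_{h\in H}h$, and construct the $\chi_{ij}$ by induction on $j$.

The characters $\chi_{ir}$ with $r<j$ are independent, because their ramification sets are disjoint and nonempty. They cut out a field $M=M_0\Omega$, where $M_0/\Omega^H$ is elementary abelian of degree $[M:\Omega]$. Thus $H$ acts on $M$ as $\mathrm{Gal}(M/M_0)$.

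By (i), the primes of $Y_{ij}$ and the primes $z_{ijh}$ split completely in $M$. For each such prime $w$, choose a prime $\tilde w$ of $M$ above it. By Lemma 1(b), choose $\xi\in X(M)$ with these components above $T$:

- $\epsilon_w$ at $\tilde w$, for $w\in Y_{ij}$;
- $-\epsilon_z$ at $\tilde z$ and $h\epsilon_z$ at $h\tilde z$, for $z=z_{ijh}$;
- zero at all other primes above $T$.

Away from $T$, the character $\xi$ is ramified at most at one fresh prime. Let $a_{ij}$ be the prime of $\Omega$ below it, and put
$$\theta_{ij}=\mathrm{cor}_{M/\Omega}\,\xi,\qquad \chi_{ij}=\mathrm N\theta_{ij}.$$

Corestriction corresponds to restricting an idele class character to the ideles of $\Omega$. So $\theta_{ij}$ has component $\epsilon_w$ at $w\in Y_{ij}$ and components $(h-1)\epsilon_z$ on the orbit of $z=z_{ijh}$. Its other components on $T$ vanish, and it is unramified outside $T\cup\{a_{ij}\}$. It must ramify at $a_{ij}$, since it is nonzero and $X_T(\Omega)=0$.

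Now (i) follows from $\mathrm N(h-1)=0$ and $\mathrm N=\mathrm{res}\circ\mathrm{cor}_{\Omega/\Omega^H}$.

For (iii), note that $\chi_{ij}=\mathrm{cor}_{M/\Omega}(\mathrm N\xi)$. The character $\mathrm N\xi$ is unramified outside $S_{ij}$, so by (F1) it is a character of the open subgroup $\mathrm{Gal}(\Omega[S_i]/M)$ of $G(\Omega,S_i)$. For $r<j$, the projection formula in $G(\Omega,S_i)$ gives
$$\chi_{ir}\cup\chi_{ij}=\mathrm{cor}(\chi_{ir}|_M\cup \mathrm N\xi)=0 .$$

For (ii), let $\chi\in X_{PS}(\Omega)$. The $a_{ij}$ lie in distinct free $P$-orbits. So there are $\lambda_{ij}\in\mathbb F_p[P]$ for which $\chi-\sum\lambda_{ij}\theta_{ij}$ is unramified outside $T$, and therefore zero. Since $\chi$ is unramified on $Pz_{ijh}$, we get $\lambda_{ij}(h-1)=0$ for all $h\in H_i$. Hence $\lambda_{ij}\in\mathbb F_p[P]\sum_{h\in H_i}h$, and the $g\chi_{ij}$ span. They are independent because the sets $gS_{ij}$ are pairwise disjoint. ∎

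This disjointness, together with (ii), has two further consequences.

- The $\chi_{ij}$ with $i$ fixed form a basis of $X_{S_i}(\Omega)$, and all the $\chi_{ij}$ form a basis of $X_S(\Omega)$.
- $(\ast)$ Every $\chi\in X_{PS}(\Omega)$ has the same ramification on $S_i$ as some element of $X_{S_i}(\Omega)$.

## 4. A central product

Put $G=G(\Omega,S)$ and $G_i=G(\Omega,S_i)$. Let $B_i\lhd G$ be generated by the inertia groups above $S_i$. Then
$$G=B_1B_2,\qquad G/B_2=G_1,\qquad G/B_1=G_2 .$$

**Proposition 5.** $[B_1,B_2]=1$.

*Proof.* **Step 1: the $\chi_{ij}$ with $i$ fixed span $H^1(B_i)^G$.** Let $\eta\in H^1(B_2)^G$ have ramification $c\in C_{S_2}$. The element $g_1$ acts trivially on $X_{S_1}(\Omega)$. So Lemma 2(b) gives $\chi\in X_{PS}(\Omega)$ with ramification $c-g_1c$ outside $S_1$.

Since $g_1\notin H_2$, we have $g_1S_2\cap S_2=\emptyset$. Thus $\chi$ has ramification $c$ on $S_2$. By $(\ast)$, $\eta$ is the restriction of an element of $X_{S_2}(\Omega)$. The same argument with $g_2$ treats $B_1$.

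**Step 2: the commutator pairing.** Suppose $[B_1,B_2]\ne1$. Choose a nonzero $G$-invariant homomorphism $f:[B_1,B_2]\to\mathbb F_p$, and put $\bar G=G/\ker f$. Then $\beta(x,y)=f([x,y])$ is a nonzero bimultiplicative map on $B_1\times B_2$.

The map $\beta$ is invariant under simultaneous conjugation by $G$. It is also invariant under conjugating $x$ alone by $B_1$, or $y$ alone by $B_2$. As $G=B_1B_2$, it is $G$-invariant in each variable separately. By Step 1,
$$\beta(x,y)=\sum_{j,r}b_{jr}\,\chi_{1j}(x)\chi_{2r}(y)$$
for some $b_{jr}\in\mathbb F_p$. All the $\chi_{ij}$ vanish on $B_1\cap B_2$, so the image of $B_1\cap B_2$ is central in $\bar G$.

**Step 3: local relations.** In $\mathrm{Gal}(\overline{\mathbb Q}/\Omega)$, take a tame inertia generator $\tau$ and a Frobenius lift $\sigma$ at a place above $w_{jr}$. Let $\tilde g_1$ be the lift to $\Omega[S_1]$ given by Lemma 2(a), extended to $\overline{\mathbb Q}$. Conjugating by it gives corresponding elements $\tau',\sigma'$ above $g_1w_{jr}$, with the same images in $G_1$ as $\tau,\sigma$. Thus in $G$,
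$$\tau'=\tau n,\qquad \sigma'=\sigma y,\qquad n\in B_1\cap B_2,\quad y\in B_2 .$$

We have $[\tau,\sigma]=[\tau',\sigma']=1$ in $G$, and $n$ is central in $\bar G$. Hence $\tau$ commutes with $y$ in $\bar G$, that is, $\beta(\tau,y)=0$.

By Proposition 4(i), $\chi_{1s}(\tau)\ne0$ exactly when $s=j$. The primes $w_{jr}$ and $g_1w_{jr}$ lie in different $H_2$-orbits, so $\chi_{2s}(\sigma)=0$ and $\chi_{2s}(\sigma')=\delta_{rs}$. Therefore $\chi_{2s}(y)=\delta_{rs}$, and $b_{jr}=0$. This holds for all $j,r$, contradicting $\beta\ne0$. ∎

**A common infinite quotient.** Choose inertia generators $x_j\in B_1$ above $a_{1j}$ and $y_j\in B_2$ above $a_{2j}$, normalized to be dual to the $\chi_{ij}$. They have order $p$ and generate $G$. They give minimal presentations $G_i=\mathcal F/R_i$ on a single free pro-$p$ group $\mathcal F$ with basis $f_1,\dots,f_d$. Put
$$\Delta=\mathcal F/R_1R_2 .$$

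By (F2), $R_i$ is normally generated by $O(d^2)$ elements. Modulo $\mathcal F_{(3)}$, each has the form
$$\prod_j f_j^{\,pc_j}\prod_{j<r}[f_j,f_r]^{c_{jr}}.$$
Up to sign, $c_{jr}$ is the value of $\chi_{ij}\cup\chi_{ir}$ on the relator [NSW, Proposition 3.9.13]. It vanishes by Proposition 4(iii). Also $f_j^p\in R_i$.

So $\Delta$ is defined by the $d$ relators $f_j^p$ and $O(d^2)$ relators in $\mathcal F_{(3)}$. At $t=2/d$,
$$1-dt+dt^2+O(d^2)t^3=-1+O(1/d)<-\tfrac12$$
for large $d$. By (F4), we obtain:

**(GS)** *The group $\Delta$ is infinite. It remains infinite after adding relators $r_\nu\in\mathcal F_{(n_\nu)}$ of total weight $\sum t^{n_\nu}\le\frac12$.*

Let $\pi_i$ be the composite $G\to G_i\to\Delta$. Then $\pi=(\pi_1,\pi_2)$ maps $B_1$ onto $\Delta\times1$ and $B_2$ onto $1\times\Delta$.

We will use a familiar formula for fibre products. If $R$ is normal in a pro-$p$ group $\Lambda$, then $\{(a,b)\in\Lambda^2:a\equiv b \bmod R\}\cong R\rtimes\Lambda$ has abelianization
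$$\Lambda^{ab}\times R/[R,\Lambda].\tag{2}$$

## 5. Proof of Theorem A

**The subgroups.** By Proposition 5, the elements $u_j=x_jy_j$ have order $p$. Let $D=\langle u_1,\dots,u_d\rangle$. Then $G=DB_1=DB_2$. The image $\pi(D)$ is the diagonal of $\Delta\times\Delta$, so $D$ has infinite index in $G$.

For $V$ open and normal in $G$, let $U_V$ be generated by the $V$-conjugates of the $u_j$. Then $D\le U_V\le DV$.

The subgroup $U_V$ is open. To see this, put $V_i=V\cap B_i$. Since $G=DB_2$ and $B_2$ centralizes $V_1$,
$$U_V\supset[D,V_1]=[G,V_1]\supset[V_1,V_1].$$
Similarly $U_V\supset[V_2,V_2]$. So $U_V$ contains the commutator subgroup of the open subgroup $V_1V_2$, and this commutator subgroup is open by (F3).

For $V=G$ we have
$$U_G=U_0:=\{x\in G:\chi_{1j}(x)=\chi_{2j}(x)\text{ for all }j\}.$$
Indeed, $U_G\subset U_0$ and $[G:U_0]=p^d$, while $G/U_G$ is generated by $d$ commuting elements of order dividing $p$.

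Let $V$ run through a descending neighbourhood basis beginning with $G$. This gives a descending chain of open subgroups $U_V$, each generated by elements of order $p$, with intersection $D$.

We refine this chain by an argument familiar from proofs of the Baer–Suzuki theorem. Suppose $U<U'$ are open and both generated by elements of order $p$. Take a subnormal chain $U=N_0\lhd\dots\lhd N_s=U'$. Let $i$ be least such that $N_i\setminus U$ contains an element $u$ of order $p$. Then $U$ is the subgroup generated by all elements of order $p$ in $N_{i-1}$, so $N_i$ normalizes $U$. Thus $U\langle u\rangle$ is generated by elements of order $p$ and contains $U$ with index $p$.

Repeating this step, we obtain
$$U_0>U_1>U_2>\cdots,\qquad [U_n:U_{n+1}]=p,\qquad \bigcap_nU_n=D .$$
Each $U_n$ is generated by elements of order $p$. Hence **each $U_n^{ab}$ is elementary abelian.**

**The fields.** A nontrivial inertia element above $S_1$ is killed by all the $\chi_{2j}$ but not by all the $\chi_{1j}$. The symmetric statement holds for $S_2$. So $U_0$ meets every inertia group trivially.

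Put $k_0=\Omega^\Phi$, a totally real field of $p$-power degree. The group $\Phi=H_1\cap H_2$ preserves $S$ and acts trivially on $X_S(\Omega)$. By Lemma 2(a),
$$\mathrm{Gal}(\Omega[S]/k_0)=G\times\tilde\Phi$$
for a lift $\tilde\Phi$ of $\Phi$. Let $L$ be the fixed field of $\tilde\Phi$, so that $\mathrm{Gal}(L/k_0)=G$. Put $K_n=L^{U_n}$ and $K=K_0$.

The inertia groups in $U_n\times\tilde\Phi$ meet $U_n$ trivially. They therefore have order prime to $p$ and lie in $\tilde\Phi$, so $L/K_n$ is unramified. Moreover $L$ has no unramified cyclic extension of degree $p$, because $L\Omega=\Omega[S]$ has none. Hence $L=K_n^{ur}$ and $A(K_n)\cong U_n^{ab}$.

**Disjointness.** Let $\tilde L$ be the maximal pro-$p$ extension of $E_0$ unramified outside the rational primes chosen in the construction. It contains $KE_0$. These primes are unramified in $Z$, so $\tilde L\cap Z$ is an unramified $p$-extension of $E_0$ and equals $E_0$. Since $[K:\mathbb Q]$ is prime to $\ell$,
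$$[KZ:Z]=[KE_0:E_0]=[K:\mathbb Q].$$

**The ranks tend to infinity.** The group $\pi(U_n)$ contains the diagonal. So it is the fibre product defined by an open normal subgroup $I_n$ of $\Delta$, and $\bigcap I_n=1$ by compactness. By (2), $I_n$ is normally generated by at most $\rho_n$ elements.

Given $s$, these elements lift to $\mathcal F_{(s)}$ when $n$ is large. As $\Delta/I_n$ is finite, (GS) gives $\rho_nt^s>\frac12$. Hence $\rho_n\to\infty$.

**The ranks are $O(n)$.** Put $N_n=U_n\cap B_1$. This subgroup is normalized by $D$ and centralized by $B_2$, so it is normal in $G$. Also $U_n=DN_n$ and $[N_n:N_{n+1}]=p$.

Suppose $N'<N$ are normal subgroups of $G$ with $[N:N']=p$. Adjust a set of normal generators of $N$ so that only one of them, $b$, lies outside $N'$. Then $N'$ is normally generated by the others together with $b^p$, the $[b,x_j]$ and the $[b,y_j]$.

Starting from $B_1$, it follows that $N_n$ has $O(n)$ normal generators. Their $G$-conjugates are $D$-conjugates, so together with the $u_j$ they generate $U_n$. Thus $\rho_n=O(n)$.

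The last assertion of the theorem follows by repeatedly taking $Z$ to be the compositum of the fields already found. ∎

## 6. Proof of Theorem B

Let $O\subset U_0$ be open and normal in $G$. It suffices to find open subgroups $U\subset O$, of index tending to infinity, with $\mathbb M(U^{ab})\to1$. Choosing such subgroups successively inside smaller and smaller $O$ then gives the tower $(L_n)$.

Put $O_i=O\cap B_i$. Since $dt^2=4/d<1$, we can choose $n$ with
$$\gamma_n\Delta\subset\pi_1(O_1)\cap\pi_2(O_2),\qquad (dt^2)^n\le\tfrac14 .$$
The subgroup $\gamma_n\Delta$ is normally generated by the $d^n$ left-normed commutators of length $n$ in the $f_j$. Let $\Delta'$ be the quotient of $\Delta$ by their $p$-th powers. These relators have total weight at most $\frac14$.

The open subgroup $\Lambda=\gamma_n\Delta'$ is infinite, finitely presented, and generated by elements of order $p$. Hence each $\gamma_s\Lambda/\gamma_{s+1}\Lambda$ is elementary abelian, of some finite rank $c_s$. The open subgroup $\gamma_s\Lambda$ of $\Delta'$ is normally generated by $c_s$ elements that lift to $\mathcal F_{(s)}$. By (GS),
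$$c_s>\tfrac14(d/2)^s .$$

Let $\pi_i':G\to\Delta'$ be the induced maps. Put $V_i=O_i\cap\pi_i'^{-1}(\Lambda)$ and $V=V_1V_2$. Then $V$ is open and maps onto $\Lambda\times\Lambda$. The kernel is $J=J_1J_2$, where $J_i=J\cap V_i$. Since $\Lambda\times\Lambda$ is finitely presented, $J/[J,V]$ has a finite number $b$ of generators. Let $p^e$ be the exponent of $V^{ab}$.

For $s\ge2$, put
$$U=\{v\in V:\pi_1'(v)\equiv\pi_2'(v)\bmod\gamma_s\Lambda\}.$$
By (2), $(U/J)^{ab}$ is elementary abelian of rank at least $c_s$.

We have $UV_1=UV_2=V$ and $[V_1,V_2]=1$. So $[N,U]=[N,V]$ for every normal subgroup $N$ of $V_1$ or of $V_2$. Taking $N=J_i$ and $N=\gamma_sV_i$ shows that $[U,U]$ contains both $[J,V]$ and $\gamma_{s+1}V$.

The group $V/\gamma_{s+1}V$ has exponent at most $p^{es}$. So the image of $J$ in $U^{ab}$ has order at most $p^{bes}$. Therefore
$$1\le\mathbb M(U^{ab})\le1+\frac{bes}{c_s}\longrightarrow1\qquad(s\to\infty).$$
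The index $[V:U]=[\Lambda:\gamma_s\Lambda]$ tends to infinity. ∎

## 7. Proof of Theorem C

Let $g$ generate $\Phi$. Note that $p\nmid h_{k_0}$, since $[\Omega:k_0]$ is prime to $p$.

**Step 1: more ramified primes.** The extension $\Omega/k_0$ ramifies above $2$ if $p$ is odd, and above $7$ if $p=2$, because $\ell\nmid[k_0:\mathbb Q]$. Every degree-$p$ subextension of $L/k_0$ ramifies below $S$. So Lemma 1(a) allows us to prescribe Frobenius classes in $(G/G_{(3)})\times\tilde\Phi$.

Choose a set $T'$ of $[k_0:\mathbb Q]+1$ primes of $k_0$ with Frobenius $(1,\tilde g)$ in this group, representing elements that span $W(k_0)$ and sum to zero. By (1), some $\psi\in X_{T'}(k_0)$ is ramified at every prime of $T'$.

These primes are inert in $\Omega$, and we also regard them as primes of $\Omega$. Put $S^*=S\cup T'$ and $G^*=G(\Omega,S^*)$.

The automorphism $g$ acts trivially on $C_{T'}$, since it acts on the residue fields by a power congruent to $1 \bmod p$. It also acts trivially on $X_S(\Omega)$. So $(g-1)^2$ kills $X_{S^*}(\Omega)$, and by semisimplicity $g$ acts trivially on $X_{S^*}(\Omega)$.

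Restriction to $\mathcal O_{k_0}^\times$ maps $\phi(C_{T'})$ onto $W(k_0)$, which has dimension at least $|T'|-2$. By (1), the group $G^*$ has generator rank $e\le|S|+2$.

**Step 2: absorbing the new ramification.** By the choice of $m$, at least $e$ orbits in $T$ are unused. Take one prime in each of $e$ such orbits, and let these primes represent $\lambda_1,\dots,\lambda_e\in W(\Omega)$. Since $\phi$ is injective on $C_T$, the $\lambda_\nu$ form a basis of a free $\mathbb F_p[P]$-module $W'$.

Applying (1) to the $\theta_{ij}$ shows that $\phi(C_S)$ lies in the image of the used orbits. Hence $W'\cap\phi(C_S)=0$.

Put $\lambda_0=-\sum_{\nu\ge1}\lambda_\nu$. By Lemma 1(a), choose primes $b_0,\dots,b_e$ of $\Omega$ representing $\lambda_0,\dots,\lambda_e$, whose Frobenius elements generate $G^*$. Put $S'=\{b_0,\dots,b_e\}$. By (1), $X_{S'}(\Omega)$ is spanned by one character $\psi'$, which ramifies at every $b_\nu$.

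Let $\hat G=G(\Omega,S^*\cup S')$ and $B=\ker(\hat G\to G^*)$. Let $\eta\in H^1(B)^{\hat G}$ have ramification $c\in C_{S'}$. Lemma 2(b) and (1) give
$$(1-g)\phi(c)\in\phi(C_S)+\phi(C_{T'}).$$
Hence $(1-g)^2\phi(c)\in\phi(C_S)\cap W'=0$. Now $\phi(c)$ is an $\mathbb F_p$-combination of $\lambda_1,\dots,\lambda_e$, and $(1-g)^2\ne0$ in $\mathbb F_p[P]$. So $\phi(c)=0$. Thus $\psi'$ spans $H^1(B)^{\hat G}$.

Suppose $B$ is not central. As in Proposition 5, the commutator then gives a nonzero pairing on $B\times\hat G$. It has the form $\psi'(x)\chi(y)$ for some character $\chi$ of $\hat G$. The decomposition group at $b_\nu$ is abelian, and $\psi'$ is nonzero on its inertia group, so $\chi$ vanishes on it. These decomposition groups generate $\hat G$, so $\chi=0$, a contradiction.

Therefore $B$ is central of order $p$, and $\psi'$ gives an isomorphism $\hat G\cong G^*\times\mathbb F_p$.

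Let $U_0^*\subset G^*$ be the preimage of $U_0$. The subgroup $\{(x,\psi(x)):x\in U_0^*\}$ of $\hat G$ meets the inertia groups above $S$, $T'$ and $S'$ trivially. By (F1), its fixed field $K'$ satisfies $G_{K'}\cong U_0^*$.

**Step 3: the tower.** For $v\in T'$, let $\sigma_v\in G_{(3)}$ be a Frobenius element in $L/k_0$. Let $\Delta^*$ be the quotient of $\Delta$ by all the $\pi_1(\sigma_v)$ and $\pi_2(\sigma_v)$. These relators have total weight $O(d^2)t^3=O(1/d)$. So $\Delta^*$ is infinite by (GS), once $d$ is large. Fix such a $d$; implied constants may now depend on the fields constructed.

Let $R$ run through a strictly descending chain of open normal subgroups of $\Delta^*$ inside its Frattini subgroup, and put $N=[\Delta^*:R]$. Let $U\subset G$ and $U^*\subset G^*$ be the preimages of $R\times R$. Then $U^*$ is normal in $U_0^*$, of index $N^2/p^d$.

The primes of $T'$ split completely in $L^U$, which has degree $N^2$ over $k_0$. By (F2),
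$$\dim X_{T'}(L^U)\ge(|T'|-[k_0:\mathbb Q])N^2=N^2 .$$
These characters restrict injectively to $L^U\Omega$, and by (F1) they become characters of $U^*$. So $(U^*)^{ab}$ has rank at least $N^2$.

Next we bound $U^{ab}$. The subgroup $B_1\cap B_2$ is central in $G$. It is finitely generated, because the quotient $G_1\times G_2$ is finitely presented. The transfer $G^{ab}\to U^{ab}$ raises its elements to the power $N^2$, and $p$ kills $G^{ab}$. So its image in $U^{ab}$ is killed by $pN^2$ and has order $N^{O(1)}$.

The quotient $U/(B_1\cap B_2)$ is a product of normal subgroups of index $N$ in $G_1$ and $G_2$. By (F3), it follows that $\log|U^{ab}|=O(N)$.

Finally, the kernel of $(U^*)^{ab}\to U^{ab}$ is generated by inertia elements above $T'$, so it is elementary abelian. Its dimension is at most the rank of $(U^*)^{ab}$. Hence
$$\mathbb M\big((U^*)^{ab}\big)\le1+\frac{\log_p|U^{ab}|}{N^2}=1+O(1/N).$$
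The fixed fields of the subgroups $U^*$ of $G_{K'}$ form the required tower. ∎
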